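# Jackknife Bias Correction with Arbitrary Subsample Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $r$-jackknife estimator of $f(p)$ in the binomial model, with no assumption on the $r$ subsample sizes. We bound its bias for every $f\in C[0,1]$ in terms of the Ditzian–Totik modulus of smoothness. For every choice of sizes and every class defined by this modulus, the bound is optimal up to a constant that depends only on $r$. For comparable sizes, we find the necessary and sufficient condition under which the bias is $O(n^{-\alpha/2})$ exactly for functions of smoothness $\alpha$, and the smallest $d$ that the delete-$d$ jackknife needs on each Hölder class. We also prove a conjecture of Jiao and Han: no jackknife of fixed order changes the order of the bias for $-p\ln p$ or for $p^\alpha$, $0<\alpha<1$.

## I. Introduction

The jackknife reduces the bias of an estimator by combining its values at several sample sizes [1], [2]. The usual series expansion predicts the same order of bias for any comparable sizes, but for functions of limited smoothness the choice matters greatly. In this paper we determine its effect in the binomial model.

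Suppose we observe $n$ independent $\mathsf{Bern}(p)$ variables and wish to estimate $f(p)$. Fix $r\ge2$, and call a list of integers $1\le n_1<\dots<n_r=n$ a *design*. The $r$-jackknife $\hat f_r$ averages the plug-in estimator over all subsamples of size $n_i$, and adds these averages with weights $C_i$. Its expectation is
$$
\mathbb E_p\hat f_r=Lf(p)=\sum_{i=1}^rC_iB_{n_i}f(p),\qquad C_i=\prod_{j\ne i}\frac{n_i}{n_i-n_j}. \tag{1}
$$
Here $B_zf(p)=\sum_{s=0}^zf(s/z)b_{z,s}(p)$ is the Bernstein polynomial, with $b_{z,s}(p)=\binom zsp^s(1-p)^{z-s}$. The weights satisfy
$$
\sum_iC_in_i^{-l}=\mathbb 1(l=0),\qquad 0\le l<r. \tag{2}
$$
The delete-$d$ jackknife has $n_{i+1}-n_i=d$. We write $\Lambda=\sum_i|C_i|$.

Let $\varphi(x)=\sqrt{x(1-x)}$. The Ditzian–Totik modulus is
$$
\omega_\varphi^{2r}(f,t)=\sup_{0<h\le t}\|\Delta^{2r}_{h\varphi}f\|,
$$
where a symmetric difference is set to zero if one of its nodes leaves $[0,1]$. Replacing $\varphi$ by $1$ gives the ordinary modulus $\omega^{2r}(f,t)$.

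The main jackknife theorem of Jiao and Han [3, Theorem 1], which rests on [6, Theorem 9.3.2], has two hypotheses: the sizes are comparable, $n\le Kn_1$, and the coefficients are bounded, $\Lambda=O(1)$. Under these hypotheses,
$$
\|Lf-f\|=O\big(\omega_\varphi^{2r}(f,n^{-1/2})+n^{-r}\|f\|\big), \tag{3}
$$
and for $0<\alpha<2r$,
$$
\|Lf-f\|=O(n^{-\alpha/2})\iff\omega_\varphi^{2r}(f,t)=O(t^\alpha). \tag{4}
$$

The operators (1) go back to Butzer [4] and May [5]. The refinements of (3) and (4) that we know, such as the pointwise theorems in [7], retain both hypotheses. Asymptotic expansions [8], [9] concern smooth functions. For the plug-in estimator, that is $r=1$, the bias is equivalent to $\omega^2_\varphi(f,n^{-1/2})$ [10], [11].

The bounded coefficients condition excludes every delete-$d$ jackknife with $d=o(n)$, including the standard one. For $d=1$, the worst-case rates over classes of integer smoothness were found in [3, Theorems 3–5]. That paper asks how large $d$ must be to match the bounded case [3, Remark 3]. It also conjectures that its results for $-p\ln p$ and $p^\alpha$ extend from $r=2$ to all $r$ [3, Remark 4].

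*Notation:* Norms are supremum norms, $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$. The constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $r$ and on any indicated parameters. A *majorant* is a nondecreasing function $\omega:(0,1]\to[0,\infty)$ such that $t^{-2r}\omega(t)$ is nonincreasing. Every modulus $\omega_\varphi^{2r}(f,\cdot)$ is equivalent to a majorant (Appendix A). We set
$$
H^\omega=\{f\in C[0,1]:\ \|f\|\le\omega(1),\ \omega_\varphi^{2r}(f,t)\le\omega(t)\text{ for }0<t\le1\}.
$$

### A. Jackknife with an arbitrary design

For $\delta,y>0$ define
$$
\Lambda_i(\delta)=\prod_{j\ne i}\frac{n_i}{|n_i-n_j|\vee\delta},\qquad \Pi(y)=\prod_{j=1}^r\Big(1\wedge\frac y{n_j}\Big). \tag{5}
$$
Thus $\Lambda_i(\delta)$ is $|C_i|$ with all gaps smaller than $\delta$ replaced by $\delta$. Put
$$
\mathcal A_i(\omega)=\sup_{1\le\delta\le n_i}\Lambda_i(\delta)\,\omega\Big(\frac{\sqrt\delta}{n_i}\Big),\qquad
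\mathcal S(\omega)=\int_{n_1}^{n}\Pi(y)\,\omega(y^{-1/2})\frac{dy}y, \tag{6}
$$
and $\mathcal A=\max_i\mathcal A_i$. Our main result removes both hypotheses of (3).

**Theorem 1.** *The following hold for every design.*

1. *For every $f\in C[0,1]$, with $\omega_f=\omega_\varphi^{2r}(f,\cdot)$,*
$$
\|Lf-f\|\lesssim\mathcal A(\omega_f)+\mathcal S(\omega_f)+\frac{\|f\|}{n_1\cdots n_r}. \tag{7}
$$
2. *For every majorant $\omega$,*
$$
\sup_{f\in H^\omega}\|Lf-f\|\asymp\mathcal A(\omega)+\mathcal S(\omega). \tag{8}
$$

If $n\le Kn_1$, then $\mathcal S(\omega)\lesssim_K\mathcal A(\omega)\lesssim_K\Lambda\,\omega(n^{-1/2})$, so (7) contains (3). The choice $\omega\equiv1$ in (8) shows that (3) can hold uniformly in $f$ only if $\Lambda=O(1)$. For equally spaced sizes we obtain the following.

**Corollary 1.** *For the delete-$d$ jackknife with $n\le Kn_1$,*
$$
\sup_{f\in H^\omega}\|Lf-f\|\asymp_K\max_{d\le\delta\le n}\Big(\frac n\delta\Big)^{r-1}\omega\Big(\frac{\sqrt\delta}n\Big).
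$$

### B. When the bias characterizes smoothness

The equivalence (4) can survive without bounded coefficients. What matters is how many sizes come close together.

**Theorem 2.** *For each large $n$, fix a design with $n_r=n\le Kn_1$. Let $0<\alpha<2r$ and $k=\lfloor\alpha/2\rfloor+1$. Then (4) holds for all $f\in C[0,1]$ if and only if there is $c>0$ such that, for all these designs,*
$$
n_{i+k}-n_i\ge cn,\qquad 1\le i\le r-k. \tag{9}
$$

For $\alpha<2$, condition (9) is the bounded coefficients condition. For $\alpha\ge2r-2$ it is empty, so (4) then holds even for the delete-1 jackknife.

### C. Hölder classes and the choice of $d$

For $s>0$ and $q=\lceil s\rceil-1$, let $\mathcal H^s$ consist of the functions with $\|f^{(l)}\|\le1$ for $l\le q$ and $|f^{(q)}(x)-f^{(q)}(y)|\le|x-y|^{s-q}$.

**Theorem 3.** *Suppose $n\le Kn_1$. For every $f\in C[0,1]$ and $s>0$,*
$$
\|Lf-f\|\lesssim_K\omega_\varphi^{2r}(f,n^{-1/2})+\Lambda\,\omega^{2r}(f,1/n)+n^{-r}\|f\|, \tag{10}
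$$
$$
\sup_{f\in\mathcal H^s}\|Lf-f\|\asymp_{K,s}n^{-\min\{s/2,\,r\}}+\Lambda n^{-s}. \tag{11}
$$

The delete-$d$ jackknife has $\Lambda\asymp(n/d)^{r-1}$. It therefore attains the bounded coefficients rate on $\mathcal H^s$ if and only if
$$
d\gtrsim n^{1-s/(2r-2)}.
$$
This answers the question of [3, Remark 3] for Hölder classes. For $d=1$ and integer $s\ge1$, (11) gives the rates in [3].

### D. Specific functions

**Theorem 4.** *Let $f(p)=p^\alpha$ with $0<\alpha<1$, or let $f(p)=-p\ln p$ and $\alpha=1$. For every design,*
$$
\|Lf-f\|\asymp_\alpha n^{-\alpha}.
$$

This proves the conjecture of [3, Remark 4]. The conjecture assumed comparable sizes, and asserted the lower bound only for $d=1$ or bounded coefficients.

**Remark 1.** The supremum in (8) cannot be dropped, because the order of the modulus of an individual function does not determine the order of its bias. Consider the delete-1 jackknife. The function $\sqrt p$ has modulus of order $t$ [6, Section 3.4] and bias of order $n^{-1/2}$. By (8) and the uniform boundedness principle, some $g$ has modulus $O(t)$ and bias that is not $O(n^{-1/2})$. For small $\epsilon>0$, the function $\sqrt p+\epsilon g$ then has the same order of modulus as $\sqrt p$, but a different order of bias.

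Section II states the key lemmas and derives the four theorems from them. Appendix A recalls facts from approximation theory, and Appendix B lists auxiliary lemmas. The key lemmas are proved in Appendix C, and the auxiliary lemmas in Appendix D.

## II. Jackknife bias correction

### A. Roadmap and key lemmas

As in [3], we regard the bias as a divided difference in the sample size $z$. We split $f$ by a Littlewood–Paley decomposition. Frequencies below a small multiple of $z$ give a contribution that varies slowly with $z$, so small gaps do no harm there. Each higher frequency band is affected by gaps only down to a certain length $\delta$, and is amplified by at most $\Lambda_i(\delta)$.

For a set $A$ of indices, let $L_A=\sum_{i\in A}C_iB_{n_i}$. Cut $\{1,\dots,r\}$ between $i$ and $i+1$ whenever $n_{i+1}>2n_i$, and call the pieces *blocks*. Let $m=m_I$ be the largest size in a block $I$, so that all its sizes lie in $[2^{1-r}m,m]$. For $0<\delta\le m$, cut $I$ further whenever $n_{i+1}-n_i>\delta$, and call the pieces *$\delta$-clusters*. The only $m$-cluster is $I$.

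For $i\in I$, $0<\delta\le m$ and any majorant $\omega$, the definitions give
$$
\Lambda_i(n_i)\asymp\Pi(m),\qquad\Lambda_i(\delta)\lesssim(m/\delta)^{r-1}\Pi(m), \tag{12}
$$
$$
\Pi(m)\,\omega(m^{-1/2})+\Lambda_i(\delta)\,\omega(\sqrt\delta/m)\lesssim\mathcal A_i(\omega). \tag{13}
$$
In (13), a value $\delta\notin[1,n_i]$ is compared with the nearest endpoint.

By the symmetry $x\mapsto1-x$, we take $p\in[0,1/2]$ throughout. For a scale $y\ge1$, put
$$
\bar p=p+\frac1y,\qquad\sigma=\sqrt{\bar p/y},\qquad\rho(x)=\rho_y(x)=1+\frac{|x-p|}\sigma .
$$
Then $1/y\le\sigma\le\bar p$, and doubling $y$ changes $\rho_y$ by at most a factor $2$.

Whenever a block is fixed, we take $y=m$, and $w$ denotes any complex number with $|w-p|\le\sigma$. For integers $\nu\ge0$ we put
$$
h_\nu=2^{-\nu}/m,\qquad\delta_\nu=2^{-\nu}/\bar p,\qquad J=\Big[\frac1{4m},1-\frac1{4m}\Big].
$$
Let $\nu_i$ be the least $\nu$ for which $\{i\}$ is a $\delta_\nu$-cluster. By (12),
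$$
\sum_{\nu\ge0}\Lambda_i(\delta_\nu)(\delta_\nu/m)^r\lesssim\Pi(m). \tag{14}
$$

In Lemmas 1–4 a block $I$ is fixed, and $\Delta G(z)=G(z+1)-G(z)$. The functional $\mathcal K(f,t)\asymp\omega_\varphi^{2r}(f,t)$ is defined in Appendix A.

**Lemma 1.** *Let $A$ be a $\delta$-cluster and $i\in A$. Suppose $|\Delta^jG(z)|\le\epsilon\delta^{-j}$ for $0\le j<r$, whenever the integers $z$ and $z+j$ lie between the smallest and largest sizes of $A$. Then*
$$
\Big|\sum_{a\in A}C_aG(n_a)\Big|\lesssim\epsilon\Lambda_i(\delta).
$$

**Lemma 2.** *Let $0<\delta\le1/\bar p$ and $h=\delta\bar p/m$. Suppose $v\in C^\infty(\mathbb R)$ and $|v^{(l)}|\le\epsilon h^{-l}\rho^{4r}$ for $0\le l<r$. Then $|L_Av(w)|\lesssim\epsilon\Lambda_i(\delta)$ for every $\delta$-cluster $A$ and every $i\in A$.*

**Lemma 3.** *Let $u\in C[0,1]$ satisfy $|u|\le\epsilon\rho^{2r}$. Suppose that for each $\nu\ge0$ there is $g_\nu$, with $g_\nu^{(2r-1)}$ absolutely continuous on $J$, such that*
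$$
|u-g_\nu|+h_\nu^{2r}|g_\nu^{(2r)}|\le\epsilon_\nu\rho^{4r}\quad\text{a.e. on }J.
$$
*Then*
$$
|L_Iu(w)|\lesssim\epsilon\Pi(m)+\sum_{i\in I}\sum_{\nu=0}^{\nu_i}\Lambda_i(\delta_\nu)\epsilon_\nu .
$$

**Lemma 4.** *Suppose $\mathcal K(f,\cdot)\le\omega$ for a majorant $\omega$. If $P$ is a polynomial of degree less than $2r$ and $|f-P|\le\epsilon\rho^{2r}$ on $[0,1]$, then*
$$
|L_I(f-P)(w)|\lesssim\epsilon\Pi(m)+\max_{i\in I}\mathcal A_i(\omega).
$$

The next lemma handles cancellation between blocks. Let $U_y$ be the union of the blocks with $m_I\ge y$.

**Lemma 5.** *Let $y\ge1$.*

1. *If $R$ is a polynomial of degree less than $2r$ and $|R|\le\epsilon\rho_y^{2r}$ on $[0,1]$, then $|L_{U_y}R(p)-R(p)|\lesssim\epsilon\Pi(y)$.*
2. *For each $f\in C[0,1]$ there is a polynomial $P_y$ of degree less than $2r$ with $|f-P_y|\lesssim\mathcal K(f,y^{-1/2})\rho_y^{2r}$ on $[0,1]$. For $y=n_1$ it also satisfies*
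$$
|LP_y(p)-P_y(p)|\lesssim\Pi(n_1)\,\mathcal K(f,n_1^{-1/2})+\frac{\|f\|}{n_1\cdots n_r}.
$$

The lower bounds use functions that vanish on the grids of the smaller sizes.

**Lemma 6.** *Let $1\le\delta\le n_i/8$. There are $p\in[0,1/(2\delta)]$ and a smooth $f$ supported in $(0,1/\delta)$ such that $\|f\|\le1$, $\|f^{(l)}\|\lesssim_l n_i^l$ for all $l$, and*
$$
B_{n_j}f=0\quad(j<i),\qquad|C_iB_{n_i}f(p)|\gtrsim\Lambda_i(\delta).
$$

### B. Theorem 1: the upper bound

Let $\omega$ be a majorant with $\mathcal K(f,\cdot)\le\omega$. Put $y_\mu=2^\mu n_1$ for $0\le\mu\le M$, where $y_M\le n<2y_M$. Abbreviate $P_{y_\mu}$ and $U_{y_\mu}$ to $P_\mu$ and $U_\mu$, and set $R_\mu=P_\mu-P_{\mu-1}$. Let $\mu(I)$ be the largest $\mu$ with $y_\mu\le m_I$. Telescoping gives
$$
\begin{aligned}
L_{U_\mu}f-f={}&(L_{U_\mu}P_\mu-P_\mu)+\sum_{\lambda=\mu+1}^M(L_{U_\lambda}R_\lambda-R_\lambda)\\
&+(P_M-f)+\sum_{I\subset U_\mu}L_I(f-P_{\mu(I)}).
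\end{aligned}\tag{15}
$$
We evaluate the four terms at $p$. By Lemma 5, the second is
$$
\lesssim\sum_{\lambda=1}^M\Pi(y_\lambda)\,\omega(y_\lambda^{-1/2})\lesssim\mathcal S(\omega),
$$
and the third is $\lesssim\omega(n^{-1/2})\le\mathcal A_r(\omega)$. By Lemma 4 and (13), the fourth is $\lesssim\max_{j\in U_\mu}\mathcal A_j(\omega)$.

For $\mu=0$ we have $L_{U_0}=L$, and part 2 of Lemma 5 bounds the first term by a constant times $\mathcal A_1(\omega)+\|f\|/(n_1\cdots n_r)$. Taking $\omega=\mathcal K(f,\cdot)$ proves (7). The upper bound in (8) follows, since
$$
\frac{\omega(1)}{n_1\cdots n_r}\le\Pi(n_1)\,\omega(n_1^{-1/2})\lesssim\mathcal A_1(\omega).\qquad\square
$$

We record one more consequence of (15). If $U$ is the set of indices above a block $I$, then
$$
|L_Uf(p)-f(p)|\lesssim\Pi(m_I)\|f\|+\mathcal S(\omega)+\sum_{j\in U}\mathcal A_j(\omega). \tag{16}
$$
If $U$ is empty, this holds because $\Pi(m_I)=1$. Otherwise $U=U_\mu$ with $\mu=\mu(I)+1$. Since $\mathcal K(f,\cdot)\le\|f\|$, we have $|P_\mu|\lesssim\|f\|\rho_{y_\mu}^{2r}$, and part 1 of Lemma 5 bounds the first term of (15).

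### C. Theorem 1: the lower bound

Let $\mathcal E$ be the supremum in (8), and put $\omega_t(\tau)=1\wedge(\tau/t)^{2r}$ for $0<t\le1$. Note that $\omega(t)\omega_t\le\omega$ on $(0,1]$. If $\|f\|+t^{2r}\|\varphi^{2r}f^{(2r)}\|\lesssim1$, then $\mathcal K(f,\cdot)\lesssim\omega_t$. A constant multiple of $\omega(t)f$ then belongs to $H^\omega$, so
$$
\omega(t)\|Lf-f\|\lesssim\mathcal E. \tag{17}
$$

*Step 1: a single scale.* We show that
$$
\omega(t)\,\Pi(t^{-2})\lesssim\mathcal E,\qquad0<t\le1. \tag{18}
$$
Let $k=\lceil1/t\rceil$, and define polynomials $T$ and $f$ by
$$
T(\sin^2\theta)=\Big(\frac{\sin k\theta}{k\sin\theta}\Big)^{2r+2},\qquad
f(x)=k^2x\,T(x)\prod_{j=1}^r\frac{x-n_j^{-1}}{n_j^{-1}\vee k^{-2}}.
$$
The degree of $f$ is $k(r+1)$. On $[0,1]$ we have $|T(x)|\le1\wedge(k^2x)^{-r-1}$, and each factor in the product is at most $1+k^2x$ in absolute value. Hence $\|f\|\lesssim1$, and (17) applies by Bernstein's inequality.

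Now $(B_{n_j}f)'(0)=n_j(f(1/n_j)-f(0))=0$ for every $j$, whereas $|f'(0)|=k^2\Pi(k^2)$. The polynomial $Lf-f$ has degree at most $k(r+1)$. Markov's inequality gives $\|Lf-f\|\gtrsim\Pi(k^2)$, which proves (18).

*Step 2: the terms $\mathcal A_i$.* We prove $\mathcal A_i(\omega)\lesssim\mathcal E$ by downward induction on $i$. Fix $\delta\in[1,n_i]$ and put $t=\sqrt\delta/n_i$. We must bound $\Lambda_i(\delta)\omega(t)$.

If $\delta>n_i/8$, then $\Lambda_i(\delta)\lesssim\Pi(n_i)\le\Pi(t^{-2})$, and (18) suffices. If $i<r$ and $n_{i+1}-n_i\le\delta$, then $\Lambda_i(\delta)\omega(t)\lesssim\mathcal A_{i+1}(\omega)$, and the induction hypothesis suffices.

In the remaining case, take $f$ and $p$ from Lemma 6. We have $\|\varphi^{2r}f^{(2r)}\|\lesssim\delta^{-r}n_i^{2r}=t^{-2r}$. Let $I$ be the block containing $i$. Its indices above $i$ form a union of $\delta$-clusters. Since $\bar p\le1/\delta$ and hence $h\le1/m$, Lemma 2 applies to these clusters with $\epsilon\lesssim1$. For the higher blocks we use (16). Together these give
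$$
\Lambda_i(\delta)\lesssim\|Lf-f\|+\sum_{j\in I,\,j>i}\Lambda_j(\delta)+\sum_{j>i}\mathcal A_j(\omega_t)+\Pi(n_i)+\mathcal S(\omega_t). \tag{19}
$$

Put $y_*=t^{-2}\ge n_i$. For $y\le y_*\wedge n$ we have $\Pi(y)\le\Pi(y_*)\,y/(y_*\wedge n)$. For $y\ge y_*$ we have $\Pi(y)\le\Pi(y_*)(y/y_*)^{r-1}$. Therefore $\mathcal S(\omega_t)\le2\Pi(t^{-2})$.

Multiply (19) by $\omega(t)$. The first term is controlled by (17), and the last two by (18). By (13) and $\omega(t)\omega_t\le\omega$, the two sums become $\lesssim\sum_{j>i}\mathcal A_j(\omega)\lesssim\mathcal E$. This completes the induction.

*Step 3: the term $\mathcal S$.* Fix $i<r$, and put
$$
b=r-i,\qquad\Gamma=(n_{i+1}\cdots n_r)^{-1},\qquad t_-=n_{i+1}^{-1/2},\qquad t_+=n_i^{-1/2}.
$$
The interval $[n_i,n_{i+1}]$ contributes
$$
\mathcal S_i=2\Gamma\int_{t_-}^{t_+}\omega(t)\,t^{-2b-1}dt
$$
to $\mathcal S(\omega)$. If $n_{i+1}/n_i$ is bounded by a constant depending on $r$, then $\mathcal S_i\lesssim\mathcal E$ by (18). We may thus assume that this ratio is large. In particular, $i$ ends a block.

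Let $\tilde\omega$ equal $\omega$ on $[t_-,t_+]$, equal $\omega(t_-)(t/t_-)^{2r}$ to the left, and equal $\omega(t_+)$ to the right. Then $\tilde\omega\le\omega$ on $(0,1]$. As a function of $v=t^{2r}$, it is nondecreasing and $\tilde\omega/v$ is nonincreasing. Its least concave majorant $\phi$ is therefore at most $2\tilde\omega$ [14, Chapter 2, Proposition 5.10].

The function $\phi$ is linear up to $t_-^{2r}$ and constant beyond $t_+^{2r}$. Writing $\phi(v)=\int(v\wedge v')\,d(-\phi')(v')$, we obtain a positive measure $\beta$ on $[t_-,t_+]$ with
$$
\int\omega_\tau(t)\,d\beta(\tau)\asymp\tilde\omega(t),\qquad t>0.
$$
Fix $\psi\in C_c^\infty(\mathbb R)$ equal to $x^{2b}$ near $0$, and define
$$
f(x)=\int\psi\Big(\frac{x-1/2}\tau\Big)d\beta(\tau),\qquad W=\int\tau^{-2b}d\beta(\tau).
$$
Then $\mathcal K(f,\cdot)\lesssim\omega$, $\|f\|\lesssim\omega(t_+)$ and $\|f^{(2r)}\|\lesssim n_{i+1}^r\omega(t_-)$. Since $0<b<r$, we have $\tau^{-2b}\asymp\int_0^\infty\omega_\tau(t)t^{-2b-1}dt$, and so $\mathcal S_i\lesssim\Gamma W$.

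Take $p=1/2$. The Taylor polynomial of $f$ of order $2r-1$ at $p$ is $P=W(x-1/2)^{2b}$. On the blocks up to $i$, apply Lemma 4 with the zero polynomial and $\epsilon\asymp\omega(t_+)$. On the other blocks, apply it with $P$ and $\epsilon\asymp(n_{i+1}/m)^r\omega(t_-)$. Since $\Pi(y)$ is nondecreasing and $\Pi(y)y^{-r}$ is nonincreasing, $\epsilon\Pi(m)\lesssim\mathcal A(\omega)$ in both cases. Using $f(1/2)=0$ and the moment formula of Lemma 7, we get
$$
(Lf-f)(\tfrac12)=W\sum_{l=b}^{2b-1}c_{2b,l}(\tfrac12)\sum_{j>i}C_jn_j^{-l}+O(\mathcal A(\omega)), \tag{20}
$$
where $c_{2b,b}(1/2)=(2b-1)!!\,4^{-b}$.

For $l>b$, Lemma 1 with $\delta=m$ and the bound $\Pi(m)\le\Gamma m^b$ show that the inner sum is $O(\Gamma/n_{i+1})$. For $l=b$, identity (2) shows that it equals, up to sign, the divided difference at $n_1,\dots,n_i$ of
$$
\frac{z^{i-1}}{\prod_{j>i}(n_j-z)}=\Gamma z^{i-1}+\cdots .
$$
This power series converges for $|z|<n_{i+1}$ and has nonnegative coefficients, so the divided difference is at least $\Gamma$. As $n_{i+1}$ is large, (20) yields $\Gamma W\lesssim\mathcal E+\mathcal A(\omega)\lesssim\mathcal E$. Summing over $i$ finishes the proof. $\square$

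### D. Theorem 2

Constants in this proof may depend on $\alpha$, $K$, $c$ and $f$.

*Necessity.* Apply the uniform boundedness principle in the Banach space with norm $\|f\|+\sup_{t\le1}t^{-\alpha}\omega_\varphi^{2r}(f,t)$. Together with (4) and (8), it gives $\mathcal A(t^\alpha)=O(n^{-\alpha/2})$.

Let $\delta=n_{i+k}-n_i$. If $\delta>n_i$, then $\delta>n/K$. Otherwise $\Lambda_i(\delta)\gtrsim(n/\delta)^k$, so $(n/\delta)^{k-\alpha/2}=O(1)$. Since $k>\alpha/2$, (9) follows.

*Sufficiency.* Under (9), at most $k$ sizes lie at distance less than $cn/2$ from $n_i$, counting $n_i$ itself. Hence $\Lambda_i(\delta)\lesssim(n/\delta)^{k-1}\le(n/\delta)^{\alpha/2}$ for $\delta\le n_i$. With
$$
V(y)=\sup_{1\le x\le y}x^{\alpha/2}\mathcal K(f,x^{-1/2}),
$$
this gives
$$
\mathcal A(\mathcal K(f,\cdot))\lesssim n^{-\alpha/2}V(n^2). \tag{21}
$$
If $V$ is bounded, then $\|Lf-f\|=O(n^{-\alpha/2})$ by Theorem 1.

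For the converse we adapt the iteration of Berens and Lorentz [12]. Suppose $\|Lf-f\|=O(n^{-\alpha/2})$. Since (21) involves $V(n^2)$, we first need a rough bound on $V$.

On the ellipse $|\zeta|+|1-\zeta|=\cosh\theta$ we have $|Lf(\zeta)|\le\Lambda\|f\|e^{n\theta^2/2}$, and $\Lambda\le rn^{r-1}$. Taking $\theta=j/n$ in (24) bounds the error of best polynomial approximation of degree $j$:
$$
E_j(f)\lesssim n^{-\alpha/2}+n^re^{-j^2/(2n)}.
$$
The choice $n=\lfloor j^2/(8r\ln j)\rfloor$ gives $E_j(f)=O(j^{-\alpha}\ln^rj)$. By (23), $V(y)=O(\ln^ry)$ as $y\to\infty$.

Next apply Lemma 4 with the polynomial of Lemma 5 at scale $m$. Its image under $L_I$ has degree less than $2r$, so Cauchy's estimate gives $|(L_If)^{(2r)}(p)|\lesssim\sigma^{-2r}\mathcal A(\mathcal K(f,\cdot))$. Since $\varphi^2(p)/\sigma^2\le n$, using $Lf$ in the definition of $\mathcal K$ yields
$$
\mathcal K(f,x^{-1/2})\lesssim n^{-\alpha/2}+(n/x)^rn^{-\alpha/2}V(n^2).
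$$
For large $x$, take $n=\lceil x/D\rceil$ with a sufficiently large constant $D$. As $\alpha<2r$, we obtain
$$
V(y)\le C+2^{-r-1}V(y^2),\qquad y\ge1.
$$
Iterating $j$ times gives $V(y)\le2C+2^{-(r+1)j}V(y^{2^j})$. By the rough bound, the last term tends to zero. Thus $V$ is bounded. $\square$

### E. Theorem 3

Constants here may depend on $K$ and $s$. Put $\varepsilon=\omega^{2r}(f,1/n)$, and choose $g$ with $\|f-g\|+n^{-2r}\|g^{(2r)}\|\lesssim\varepsilon$. The bias of $f-g$ is $\lesssim\Lambda\varepsilon$.

Apply (15) to $g$ with $\mu=0$. We bound its last term by Lemma 3, taking $g_\nu=u=g-P_{\mu(I)}$ and $\epsilon_\nu\asymp2^{-2r\nu}\varepsilon$. Since $\Lambda_i(\delta)\le\Lambda$, the double sum is $\lesssim\Lambda\varepsilon$. All other terms are $\lesssim\mathcal K(g,n^{-1/2})+n^{-r}\|g\|$, and replacing $g$ by $f$ in this expression costs $O(\varepsilon)$. This proves (10). The upper bound in (11) follows because both moduli are $\lesssim t^{s\wedge2r}$ on $\mathcal H^s$.

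The lower bound uses three functions. First, for $f=x^{r+1}$,
$$
|(Lf-f)'(0)|=\Big|\sum_iC_in_i^{-r}\Big|=\frac1{n_1\cdots n_r}.
$$
By Markov's inequality, the supremum in (11) is $\gtrsim n^{-r}$. This also allows us to assume that $n$ is large.

Second, take $f=\cos(D\sqrt n(x-1/2))$. For a sufficiently large constant $D$ and large $n$, Lemmas 1 and 9 give $|Lf(1/2)|\le1/2$, whereas $f(1/2)=1$. A constant multiple of $n^{-s/2}f$ lies in $\mathcal H^s$, so the supremum is $\gtrsim n^{-s/2}$.

Third, choose $i$ maximizing $D^i|C_i|$, again for a large constant $D$, and take $f$ from Lemma 6 with $\delta=1$. There are $c,c'>0$ such that
$$
\|Lf-f\|\ge c|C_i|-\sum_{j>i}|C_j|-1\ge(c-r/D)|C_i|-1\ge c'\Lambda-1.
$$
A constant multiple of $n^{-s}f$ lies in $\mathcal H^s$. The resulting error $n^{-s}$ is absorbed by the second bound, so the supremum is $\gtrsim\Lambda n^{-s}$. $\square$

### F. Theorem 4

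Constants here may depend on $\alpha$. Both $f$ and its reflection satisfy $|f^{(l)}|\lesssim\varphi^{2\alpha-2l}$ for $2\le l\le2r$.

Fix a block $I$, and let $P_I$ be the tangent to $f$ at $x_0=p\vee\frac1{2m}$. By (22),
$$
|f(x)-P_I(x)|\lesssim\Big(\frac{|x-x_0|}{\varphi^2(x_0)}\Big)^{2-\alpha}\Big|\int_{x_0}^x|x-t|^{\alpha-1}dt\Big|
\lesssim\bar p^{\,\alpha-2}\sigma^2\rho^2(x)\le m^{-\alpha}\rho^2(x).
$$
We add a constant to $P_I$ so that $P_I(p)=f(p)$, which preserves this bound. On $J$, Lemma 8 gives
$$
h_\nu^{2r}|f^{(2r)}|\lesssim(\delta_\nu/m)^{2r}\bar p^{\,\alpha}\rho^{4r}\le(\delta_\nu/m)^rm^{-\alpha}\rho^{4r}.
$$
Apply Lemma 3 with $g_\nu=u=f-P_I$. By (14) and $\Pi(m)\le m/n$,
$$
|L_I(f-P_I)(w)|\lesssim\Pi(m)m^{-\alpha}\le n^{-\alpha}.
$$
The function $\ell=\sum_IL_IP_I$ is affine, and $\ell(p)=f(p)$ by (2). Taking $w=p$ proves the upper bound.

For the lower bound, take $p=0$. The same estimate gives $|Lf-\ell|\lesssim n^{-\alpha}$ on the disc $|w|\le1/n$. Hence $|(Lf)''|\lesssim n^{2-\alpha}$ on $[0,1/(2n)]$. On the other hand,
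$$
|f(0)-2f(h)+f(2h)|=c_\alpha h^\alpha,
$$
where $c_\alpha=2-2^\alpha$ for $\alpha<1$ and $c_1=2\ln2$. For $h\le1/(4n)$ it follows that
$$
4\|Lf-f\|\ge c_\alpha h^\alpha-Ch^2n^{2-\alpha}.
$$
Choosing $h$ to be a sufficiently small multiple of $1/n$ completes the proof. $\square$

## Appendix A. $K$-functionals and polynomial approximation

Define
$$
\mathcal K(f,t)=\inf\big\{\|f-g\|+t^{2r}\|\varphi^{2r}g^{(2r)}\|:\ g^{(2r-1)}\text{ locally absolutely continuous on }(0,1)\big\}.
$$
This is a majorant, and $\mathcal K(f,t)\asymp\omega_\varphi^{2r}(f,t)$ for $t\le t_0(r)$ [6, Theorem 2.1.1]. The equivalence extends to $t\le1$, because the modulus is monotone and, by part 2 of Lemma 5 with $y=1$, is always $\lesssim\mathcal K(f,1)$. The same equivalence holds with $\varphi$ replaced by $1$ [13, Chapter 6, Theorem 2.4].

For $t$ between $x_0\in(0,1)$ and $x\in[0,1]$, concavity of $\varphi^2$ gives
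$$
\frac{|x-t|}{\varphi^2(t)}\le\frac{|x-x_0|}{\varphi^2(x_0)}. \tag{22}
$$

Let $E_j(f)$ be the uniform distance from $f$ to the polynomials of degree at most $j$. By [6, Theorem 7.2.4],
$$
\omega_\varphi^{2r}(f,t)\lesssim t^{2r}\sum_{0\le j\le1/t}(j+1)^{2r-1}E_j(f). \tag{23}
$$

We also use the following classical results [13]. A polynomial $P$ of degree at most $j$ satisfies Markov's inequality $\|P'\|\le2j^2\|P\|$ and Bernstein's inequality $\|\varphi^{2r}P^{(2r)}\|\lesssim j^{2r}\|P\|$. If $G$ is entire and $|G|\le M$ on the ellipse $|\zeta|+|1-\zeta|=\cosh\theta$, then
$$
E_j(G)\le2M\theta^{-1}e^{-j\theta}. \tag{24}
$$

## Appendix B. Auxiliary lemmas

**Lemma 7** ([13, Chapter 10, Theorem 1.1]). *For $z\hat p_z\sim\mathsf B(z,p)$, $p\in[0,1]$ and $j\ge1$,*
$$
\mathbb E_p(\hat p_z-p)^j=\sum_{j/2\le l<j}c_{j,l}(p)z^{-l},\qquad|c_{j,l}(p)|\lesssim_jp^{j-l}.
$$

The leading coefficient of an even moment is the Gaussian one, $c_{2b,b}(p)=(2b-1)!!\,\varphi^{2b}(p)$. In the next two lemmas a block is fixed.

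**Lemma 8.**

1. *On $[0,1]$ we have $\bar p\le4\varphi^2+4\rho^2/m$. In particular, $\bar p\lesssim\varphi^2\rho^2$ on $J$, and $m\bar p\le8\rho^2$ wherever $\varphi^2\le1/m$.*
2. *For integers $z\in[2^{1-r}m,m]$ and $N\ge0$, we have $\sum_s|b_{z,s}(w)|\rho(s/z)^N\lesssim_N1$.*

**Lemma 9.** *Let $\Psi(z,\xi)=e^{-\mathrm i\xi p}(1-w+we^{\mathrm i\xi/z})^z$, with the principal power. There are $\gamma,c>0$, depending only on $r$, such that for real $z\in[2^{1-r}m,m]$ and real $|\xi|\le\gamma m$,*
$$
|\partial_z^j\partial_\xi^l\Psi(z,\xi)|\lesssim_{j,l}m^{-j}\sigma^le^{-c\sigma^2\xi^2}.
$$

**Lemma 10.** *Let $\langle x\rangle$ be the distance from $x$ to $\mathbb Z$. For real $\theta_1,\dots,\theta_s$ and integers $N\ge1$,*
$$
\frac1N\sum_{k=1}^N\prod_{j=1}^s|\sin(\pi k\theta_j)|\gtrsim_s\prod_{j=1}^s\big(1\wedge N\langle\theta_j\rangle\big).
$$

## Appendix C. Proofs of the key lemmas

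### A. Proof of Lemma 1

The sum is the divided difference of $QG$ at the sizes of $A$, where
$$
Q(z)=\frac{z^{r-1}}{\prod_{j\notin A}(z-n_j)}.
$$
These sizes span an interval of length at most $r\delta$. Its distance from $0$ and from all other sizes is at least $2^{-r}\delta$. On this interval we therefore have $|Q^{(l)}|\lesssim\delta^{-l}|Q(n_i)|$ for $l<r$. With $q=|A|-1$, the product rule for differences gives
$$
|\Delta^q(QG)|\lesssim\epsilon\delta^{-q}|Q(n_i)|\asymp\epsilon\Lambda_i(\delta).
$$
By Popoviciu's refinement formula (see [15]), a divided difference at distinct integers is a convex combination of divided differences of the same order at consecutive integers in the interval they span. The latter are the values of $\Delta^q(QG)/q!$. $\square$

### B. Proof of Lemma 2

For integer $a$ and real $y>0$, put $H(a,y)=\sum_sb_{a,s}(w)v(s/y)$. Pascal's rule gives
$$
\Delta_a^kH(a,y)=w^k\sum_sb_{a,s}(w)\sum_{q=0}^k(-1)^{k-q}\binom kq\,v\Big(\frac{s+q}y\Big).
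$$
We have $|w|\le2\bar p\le2/\delta$ and $|x|\le\bar p\rho(x)$. For $y\asymp m$, $l<r$ and $x=(s+q)/y$,
$$
\Big|\partial_y^l\,v\Big(\frac{s+q}y\Big)\Big|\lesssim m^{-l}\sum_{l'\le l}|x|^{l'}|v^{(l')}(x)|\lesssim\epsilon\delta^{-l}\rho(x)^{5r},
$$
because $\bar p/h=m/\delta\ge1$.

If $a\in[2^{1-r}m,m]$, $a\le y\le a+r$ and $q\le r$, then $|x-s/a|\lesssim1/m\le\sigma$. Lemma 8 thus gives $|\Delta_a^k\partial_y^lH(a,y)|\lesssim\epsilon\delta^{-k-l}$ for $k+l<r$.

The function $G(z)=H(z,z)=B_zv(w)$ satisfies
$$
\Delta^jG(z)=\sum_{k=0}^j\binom jk(\Delta_a^k\Delta_y^{j-k}H)(z,z+k).
$$
Hence $|\Delta^jG|\lesssim\epsilon\delta^{-j}$, and Lemma 1 applies. $\square$

### C. Proof of Lemma 3

*1) The endpoints.* Choose a smooth $0\le\eta\le1$ supported in $J$, equal to $1$ on $[\frac1{2m},1-\frac1{2m}]$, with $\|\eta^{(l)}\|\lesssim_lm^l$. Extend $F=\eta u$ by zero to $\mathbb R$. For integers $z\le m$,
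$$
B_zu(w)=B_zF(w)+u(0)(1-w)^z+u(1)w^z.
$$
The $j$-th difference in $z$ of the last two terms is
$$
u(0)(-w)^j(1-w)^z+u(1)(w-1)^jw^z.
$$
For $z\in[2^{1-r}m,m]$, Lemma 8 gives $|1-w|^z\lesssim\rho(0)^{-4r}$ and $|w|^z\lesssim\rho(1)^{-4r}$. Also $|w|\lesssim\bar p\lesssim\rho(0)^2/m$ and $|1-w|\lesssim1\lesssim\rho(1)^2/m$. The difference is therefore $\lesssim\epsilon m^{-j}$ for $j<r$. By Lemma 1 with $\delta=m$, the endpoints contribute $O(\epsilon\Pi(m))$.

*2) The decomposition.* Fix an even $\chi\in C_c^\infty(-\gamma,\gamma)$ equal to $1$ near $0$, with $\gamma$ from Lemma 9. Let $\Phi$ be its inverse Fourier transform and $\Phi_h=h^{-1}\Phi(\cdot/h)$. Put
$$
F_\nu=F*\Phi_{h_\nu},\qquad v_\nu=F_{\nu+1}-F_\nu,\qquad\tilde\epsilon_\nu=\epsilon_\nu+\epsilon(\delta_\nu/m)^r.
$$

Let $T$ be either of the two intervals of length $1/(4m)$ where $\eta$ varies. On $T$, the weight $\rho$ is constant up to a factor $2$, and $\rho^2\gtrsim m\bar p$. The standard interpolation inequality
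$$
m^{-l}\|g^{(l)}\|_T\lesssim\|g\|_T+m^{-2r}\|g^{(2r)}\|_T,\qquad l\le2r,
$$
and the product rule give, on $T$,
$$
h_\nu^{2r}|(\eta g_\nu)^{(2r)}|\lesssim\epsilon_\nu\rho^{4r}+2^{-2r\nu}\epsilon\rho^{2r}\lesssim\tilde\epsilon_\nu\rho^{4r}.
$$
Consequently $|F-\eta g_\nu|+h_\nu^{2r}|(\eta g_\nu)^{(2r)}|\lesssim\tilde\epsilon_\nu\rho^{4r}$ a.e. on $\mathbb R$.

The Schwartz function $\Phi$ has integral $1$, and all its higher moments vanish. Also $\rho(x-h_\nu y)\le\rho(x)(1+|y|)$. Write $F=(F-\eta g_\nu)+\eta g_\nu$ in each convolution, and apply Taylor's formula to the second part. This gives
$$
|F-F_\nu|+h_\nu^l|v_\nu^{(l)}|\lesssim\tilde\epsilon_\nu\rho^{4r},\qquad0\le l<r. \tag{25}
$$
We now use the identity
$$
L_IF=L_IF_0+\sum_{\nu\ge0}\ \sum_{i\in I:\,\nu_i>\nu}C_iB_{n_i}v_\nu+\sum_{i\in I}C_iB_{n_i}(F-F_{\nu_i}). \tag{26}
$$

*3) The high frequencies.* The set $\{i\in I:\nu_i>\nu\}$ is a union of $\delta_\nu$-clusters, so Lemma 2 and (25) bound the middle term. For the last term, $|C_i|\lesssim\Lambda_i(\delta_{\nu_i})$ because $\{i\}$ is a $\delta_{\nu_i}$-cluster, and we use (25) and Lemma 8. Together the two terms are
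$$
\lesssim\sum_{i\in I}\sum_{\nu\le\nu_i}\Lambda_i(\delta_\nu)\tilde\epsilon_\nu .
$$
By (14), replacing $\tilde\epsilon_\nu$ with $\epsilon_\nu$ costs $O(\epsilon\Pi(m))$.

*4) The low frequencies.* Fourier inversion gives $B_zF_0(w)=\int F(x)k_z(x)\,dx$, where
$$
k_z(x)=\frac1{2\pi}\int\chi(\xi/m)\Psi(z,\xi)e^{-\mathrm i\xi(x-p)}d\xi.
$$
This kernel is defined for all real $z\in[2^{1-r}m,m]$. Lemma 9, the bound $1/m\le\sigma$, and $2r+2$ integrations by parts give
$$
|\partial_z^jk_z(x)|\lesssim m^{-j}\sigma^{-1}\rho(x)^{-2r-2},\qquad j<r.
$$
Since $|F|\le\epsilon\rho^{2r}$, the $j$-th derivative of $\int Fk_z$ in $z$ is $O(\epsilon m^{-j})$. Lemma 1 with $\delta=m$ yields $|L_IF_0(w)|\lesssim\epsilon\Pi(m)$. $\square$

### D. Proof of Lemma 4

Put $t_\nu=h_\nu/\sqrt{\bar p}=\sqrt{\delta_{2\nu}}/m$. Let $g$ attain $\mathcal K(f,t_\nu)$ up to a factor $2$, and take $u=f-P$ and $g_\nu=g-P$. By Lemma 8, the hypothesis of Lemma 3 holds with $\epsilon_\nu\asymp\omega(t_\nu)$. By (13),
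$$
\sum_{\nu\le\nu_i}\Lambda_i(\delta_\nu)\,\omega(t_\nu)\lesssim\mathcal A_i(\omega)\sum_{\nu\le\nu_i}\frac{\Lambda_i(\delta_\nu)}{\Lambda_i(\delta_{2\nu})}.
$$
Each ratio is a product of factors that are at most $1$. Let $d_i=\min_{j\ne i}|n_i-n_j|$. For $\nu<\nu_i$ we have $d_i\le\delta_\nu$, and the factor of the nearest size is
$$
\frac{d_i\vee\delta_{2\nu}}{\delta_\nu}\le\frac{d_i}{\delta_\nu}+2^{-\nu}.
$$
Both terms sum geometrically over $\nu<\nu_i$, so the sum of all the ratios is at most $5$. $\square$

### E. Proof of Lemma 5

We first show that
$$
\Big|\sum_{i\in U_y}C_in_i^{-l}-\mathbb 1(l=0)\Big|\lesssim\Pi(y)y^{-l},\qquad0\le l<2r. \tag{27}
$$
Let $b$ be the number of sizes exceeding $y$. By Lemma 1, the sum over a single block is
$$
\lesssim\Pi(m)m^{-l}\le\Pi(y)y^{-l}(m/y)^{b-l}.
$$
If $l\ge b$, we sum over the blocks of $U_y$. The indicator then matters only for $b=0$, where $\Pi(y)=1$. If $l<b$, identity (2) lets us sum over the remaining blocks instead, and these have $m<y$. This proves (27).

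For a polynomial $R$ of degree less than $2r$, Lemma 7 gives $B_zR(p)=\sum_{l<2r}a_l(R)z^{-l}$, where $a_0(R)=R(p)$ and
$$
|a_l(R)|\lesssim\sum_{l<j\le2l}p^{j-l}|R^{(j)}(p)|,\qquad l\ge1. \tag{28}
$$

*Part 1.* Markov's inequality on $[p,p+\sigma/3]\subset[0,1]$ gives $|R^{(j)}(p)|\lesssim\epsilon\sigma^{-j}$. For $l<j\le2l$,
$$
p^{j-l}\sigma^{-j}\le y^l(y\bar p)^{j/2-l}\le y^l.
$$
So $|a_l(R)|\lesssim\epsilon y^l$, and (27) gives the claim.

*Part 2.* Let $g$ attain $\mathcal K(f,y^{-1/2})$ up to a factor $2$. Let $P_y$ be its Taylor polynomial of order $2r-1$ at $x_0=p\vee\frac1{2y}$. We have $\varphi^2(x_0)\asymp\bar p$ and $|x-x_0|\le\sigma\rho(x)$. The integral form of the remainder and (22) give
$$
|g(x)-P_y(x)|\le\|\varphi^{2r}g^{(2r)}\|\frac{|x-x_0|^{2r}}{\varphi^{2r}(x_0)}\lesssim\mathcal K(f,y^{-1/2})\rho(x)^{2r}.
$$
This proves the first assertion.

Now let $y=n_1$ and $M=\|g\|+\|\varphi^{2r}g^{(2r)}\|$. By the interpolation inequality on $[1/4,1/2]$, the derivatives of $g$ at $1/2$ of order less than $2r$ are $O(M)$. Integrating repeatedly from $1/2$ gives
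$$
|g^{(j)}(x)|\lesssim Mx^{r-j},\qquad r<j<2r,\quad0<x\le1/2.
$$
Since $|p-x_0|\le x_0$, we get $|P_y^{(j)}(p)|\lesssim Mx_0^{r-j}$ for $j>r$. By (28), $|a_l(P_y)|\lesssim Mx_0^{r-l}\lesssim Mn_1^{l-r}$ for $l\ge r$. The terms with $l<r$ cancel by (2), so (27) yields
$$
|LP_y(p)-P_y(p)|\lesssim\Pi(n_1)n_1^{-r}M.
$$
Finally, $M\lesssim n_1^r\mathcal K(f,n_1^{-1/2})+\|f\|$ and $\Pi(n_1)n_1^{-r}=(n_1\cdots n_r)^{-1}$. $\square$

### F. Proof of Lemma 6

Let $N=\lfloor n_i/(8\delta)\rfloor\ge1$. Fix $\psi\in C_c^\infty(-1/2,1/2)$ with $0\le\psi\le\psi(0)=1$, and define
$$
T(x)=\prod_{j<i:\,n_j>\delta}\sin(\pi n_jx),\qquad
f(x)=T(x)\sum_{k=1}^N\operatorname{sign}\big(T(k/n_i)\big)\,\psi(n_ix-k).
$$
The bumps have disjoint supports in $(0,1/\delta)$, which gives the support and derivative bounds. For $j<i$, the function $f$ vanishes on the grid $\{s/n_j\}$. This follows from the sine factor if $n_j>\delta$, and from the support otherwise. Moreover,
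$$
B_{n_i}f(p)=\sum_{k=1}^N|T(k/n_i)|\,b_{n_i,k}(p).
$$

For $k\le N$, the probability density $(n_i+1)b_{n_i,k}$ has mean $(k+1)/(n_i+2)\le1/(4\delta)$. It thus gives mass at least $1/2$ to $[0,1/(2\delta)]$. Averaging over this interval, we find $p$ with
$$
B_{n_i}f(p)\gtrsim\frac1N\sum_{k=1}^N|T(k/n_i)|.
$$
If $j<i$ and $n_j>\delta$, then $N\langle n_j/n_i\rangle\gtrsim1\wedge\frac{n_i-n_j}\delta$. Lemma 10 now gives
$$
|C_iB_{n_i}f(p)|\gtrsim|C_i|\prod_{j<i}\Big(1\wedge\frac{n_i-n_j}\delta\Big)\ge\Lambda_i(\delta).\qquad\square
$$

## Appendix D. Proofs of the auxiliary lemmas

### A. Proof of Lemma 8

The function $\varphi^2$ is $1$-Lipschitz and $p\le2\varphi^2(p)$. Hence
$$
\bar p\le2\varphi^2+2\sigma\rho\le2\varphi^2+\bar p/2+2\rho^2/m,
$$
which proves part 1.

For part 2, let $(a,v)$ be either $(p,w)$ or $(1-p,1-w)$. Then $|v-a|\le\sigma$ and $m\sigma^2\le a+\sigma$. If $a\ge2\sigma$, then $|v|-\operatorname{Re}v\le\sigma^2/a\le3/(2m)$. Otherwise $\sigma<3/m$ and $|v|\le9/m$. It follows that $|w|+|1-w|=1+O(1/m)$, and so
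$$
|b_{z,s}(w)|\lesssim b_{z,s}(p'),\qquad p'=\frac{|w|}{|w|+|1-w|}=p+O(\sigma).
$$
Since $p'\lesssim\bar p$ and $m\bar p\ge1$, Lemma 7 gives $\mathbb E_{p'}(\hat p_z-p')^{2N}\lesssim_N\sigma^{2N}$. The claim follows. $\square$

### B. Proof of Lemma 9

For small complex $\zeta$,
$$
\log(1-w+we^\zeta)=p\zeta+\tfrac12p(1-p)\zeta^2+O(p|\zeta|^3+\sigma|\zeta|).
$$
Let $z'$ and $\xi'$ be complex, with $|z'-z|\le\gamma m$ and $|\xi'-\xi|\le\gamma/\sigma$. Then $|\xi'|\le2\gamma m$, so for small $\gamma$ the expansion applies to $\zeta=\mathrm i\xi'/z'$. Using $p/m\le\sigma^2$, we obtain
$$
\log\Psi(z',\xi')=-\frac{p(1-p)\xi^2}{2z}+O\Big(\gamma\frac{p\xi^2}m+1+\sigma|\xi|\Big),
$$
with an implied constant independent of $\gamma$.

Choose $\gamma$ so small that the first error term is at most half the main term. Since $p\xi^2/m\ge\sigma^2\xi^2-1$, we get $|\Psi(z',\xi')|\lesssim e^{-c\sigma^2\xi^2}$. Cauchy's estimates in both variables finish the proof. $\square$

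### C. Proof of Lemma 10

We may assume $0<\theta_j\le1/2$. It suffices to find $c_s>0$ such that at least $c_sN$ integers $k\in[1,N]$ satisfy
$$
\langle k\theta_j\rangle\ge c_s(1\wedge N\theta_j),\qquad1\le j\le s.
$$
We use induction on $s$, starting from $c_0=1$. Let $\theta=\theta_s$ be the smallest of the numbers, and put $\epsilon=c_{s-1}/30$.

Suppose $\theta\le\epsilon$. We count the $k\le N$ with $\langle k\theta\rangle<\epsilon(1\wedge N\theta)$. If $N\theta\le1/2$, there are at most $\epsilon N$ of them. Otherwise there are at most
$$
(N\theta+2)(2\epsilon/\theta+1)\le15\epsilon N.
$$
Removing them leaves at least half of the $c_{s-1}N$ integers supplied by the induction hypothesis.

Suppose instead that all $\theta_j>\epsilon$. Divide the torus $(\mathbb R/\mathbb Z)^s$ into $\lceil2/\epsilon\rceil^s$ cubes of side at most $\epsilon/2$. One cube contains $(l\theta_1,\dots,l\theta_s)$ for at least $N/\lceil2/\epsilon\rceil^s$ values $l\in\{0,\dots,N-1\}$. Let $l_0$ be the least of these values. Each corresponding $k=l-l_0+1$ lies in $[1,N]$ and satisfies $\langle k\theta_j\rangle\ge\epsilon/2$ for all $j$. $\square$
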